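# Differentiable isomorphisms of ℵ₁-dense sets: a solution to Kunen's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kunen proved from PFA that, for ℵ₁-dense sets $D,E\subseteq\mathbb R$, some everywhere differentiable increasing homeomorphism maps a subset $D^*$ of $D$ onto $E$. He asked whether one can take $D^*=D$. We give a counterexample in ZFC. Under PFA we strengthen his theorem to a criterion for putting a prescribed subset of $D$ into $D^*$. We also show under PFA that any two ℵ₁-dense sets are isomorphic by a map differentiable outside a set of Hausdorff dimension zero. Finally, we determine the Denjoy–Carleman classes for which his theorem on covering uncountable squares holds.

## 1. Introduction

Intervals are nonempty and open unless written with square brackets. A set of reals is *ℵ₁-dense* if it meets every interval in exactly $\aleph_1$ points. Let $\mathcal F$ be the set of increasing homeomorphisms of $\mathbb R$. For $x\ne y$, write $u[x,y]=(u(y)-u(x))/(y-x)$.

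### Known results

Baumgartner [2, 3] proved that under the Proper Forcing Axiom (PFA), for all ℵ₁-dense $D,E$ there is $f\in\mathcal F$ with $f(D)=E$. Kunen proved a differentiable version.

**Theorem K** ([9, Theorem 1.6]). *Assume PFA, and let $D,E$ be ℵ₁-dense. There are an ℵ₁-dense $D^*\subseteq D$ and an everywhere differentiable $f\in\mathcal F$ such that $f(D^*)=E$, $0\le f'\le2$, and $f'=0$ on $D^*$.*

He left open whether $D^*$ can equal $D$, and to my knowledge this has remained open. The best related results I know are the following.

* In ZFC, some pairs $D,E$ admit no $C^1$ or bi-Lipschitz isomorphism [9, Theorem 1.5]; see also [7]. These results do not exclude differentiable or Lipschitz isomorphisms.
* Under PFA, one can have $f(D)=E$ with $f$ and $f^{-1}$ absolutely continuous (Kunen [10]).
* In ZFC, some uncountable square $E\times E$ is covered by countably many graphs of $C^\infty$ functions and their reflections in the diagonal [9, Theorem 1.2]. The continuous case is due to Kubiś and Vejnar [8].

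### New results

A *modulus* is a continuous strictly increasing $\mu:[0,\infty)\to[0,\infty)$ with $\mu(0)=0$ and $\mu(t)\ge t$. A map is *σ-Lipschitz* if its domain is a countable union of sets on which it is Lipschitz. A set is *affine-invariant* if it is closed under all maps $x\mapsto ax+b$ with $a,b\in\mathbb Q$ and $a\neq0$.

**Theorem A (ZFC).** *For every modulus $\mu$ there are affine-invariant ℵ₁-dense sets $D_S$, for $S\subseteq\omega_1$, with the following properties.*

1. *If $S\setminus T$ is stationary, $I$ is an interval, and $h:D_S\cap I\to D_T$ is countable-to-one, then for uncountably many $d\in D_S\cap I$,*
$$\limsup_{d'\to d}\frac{|h(d')-h(d)|}{\mu(|d'-d|)}=\infty .$$
2. *If $S\setminus T$ and $T\setminus S$ are stationary and $f\in\mathcal F$ maps $D_S$ onto $D_T$, then for comeagerly many $x$,*
$$\liminf_{y\to x}f[x,y]=0,\qquad \limsup_{y\to x}f[x,y]=\infty.$$
3. *If $S\setminus T$ is nonstationary, there is a countable-to-one σ-Lipschitz map $D_S\to D_T$.*

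Part 1, with $S=\omega_1$ and $T=\emptyset$, **answers Kunen's question negatively**. It also rules out Lipschitz isomorphisms, Hölder isomorphisms, and any other modulus of continuity fixed in advance.

Call a map on a set of reals *flat* if its derivative relative to that set is $0$ at every non-isolated point. Say that $A$ is *compressible into* $E$ if, for every interval $I$ and every $\varepsilon>0$, $A$ is a countable union of sets that admit strictly increasing $\varepsilon$-Lipschitz maps into $E\cap I$. Define *flatly compressible* by replacing "$\varepsilon$-Lipschitz" with "flat". No compatibility between the maps is required.

**Theorem B (PFA).** *Let $D,E$ be ℵ₁-dense and $A\subseteq D$. The following are equivalent.*

* (a) *$A$ is compressible into $E$.*
* (b) *For every affine $\ell$ of positive slope and every $\varepsilon>0$, there are an everywhere differentiable $f\in\mathcal F$ and an ℵ₁-dense $D^*$ such that*
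$$A\subseteq D^*\subseteq D,\qquad f(D^*)=E,\qquad |f-\ell|\le\varepsilon,\qquad 0\le f'\le\ell'+\varepsilon,$$
*and $f'=0$ on $D^*\setminus A$.*

*The equivalence also holds with "flatly compressible" in* (a) *and "$f'=0$ on $D^*$" in* (b).

Theorem K, which we use in the proof, is the case $A=\emptyset$, $\ell(x)=x$, $\varepsilon=1$. The case $A=D$ characterizes the pairs that have such isomorphisms near every increasing affine map. When $E$ is affine-invariant, for example a subfield of $\mathbb R$, we can characterize the existence of a single differentiable isomorphism.

**Corollary C (PFA).** *Let $D,E$ be ℵ₁-dense, with $E$ affine-invariant. The following are equivalent.*

1. *Some everywhere differentiable $f\in\mathcal F$ with $0\le f'\le 2$ maps $D$ onto $E$.*
2. *Some $f\in\mathcal F$ that is differentiable at each point of $D$ maps $D$ onto $E$.*
3. *Some Lipschitz $f\in\mathcal F$ maps $D$ onto $E$.*
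4. *There is a countable-to-one σ-Lipschitz map $D\to E$.*

*For $D=D_S$ and $E=D_T$, these hold exactly when $S\setminus T$ is nonstationary.*

For arbitrary pairs we improve the one-dimensional theorem of [10]. Let $H_\mu(W)$ be the infimum of $\sum_k\mu(|I_k|)$ over countable covers of $W$ by intervals. Call $W$ *μ-null* if $H_\mu(W)=0$.

**Theorem D (PFA).** *For all ℵ₁-dense $D,E$ and every modulus $\mu$, there is $f\in\mathcal F$ with $f(D)=E$ such that:*

1. *at every $d\in D$, $f'(d)$ exists and is $0$ or $+\infty$;*
2. *$f'$ exists and lies in $(0,\infty)$ outside a set $W$ such that $W$ and $f(W)$ are μ-null;*
3. *$f$ and $f^{-1}$ are absolutely continuous.*

If $\mu(t)=1/\log(1/t)$ near $0$, then $W$ has Hausdorff dimension zero. By Theorem A, the value $+\infty$ cannot be omitted, and for some pairs $W$ must be comeager.

Lastly, let $(M_k)_{k\ge0}$ be a positive log-convex sequence. Let $C^M$ consist of the smooth functions on $\mathbb R$ that satisfy, on each compact set, a bound $|g^{(k)}|\le C^{k+1}M_k$ for some $C$ and all $k$.

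**Theorem E (ZFC).** *Some uncountable square $E\times E\subseteq\mathbb R^2$ is covered by countably many graphs of $C^M$ functions and their reflections if and only if $\sum_k M_{k-1}/M_k<\infty$.*

### Quoted consequences of PFA

We use $\mathrm{MA}(\aleph_1)$ and three further facts.

* **(F1)** If $D,E$ are ℵ₁-dense and $I$ is an interval, there is a strictly increasing flat map from a subset of $D\cap I$ onto $E$. To see this, take an increasing diffeomorphism $\tau:I\to\mathbb R$, apply Theorem K to $\tau(D\cap I)$ and $E$, and compose with $\tau$.
* **(F2)** Every planar set of size at most $\aleph_1$ is covered by countably many graphs $y=\gamma(x)$ or $x=\gamma(y)$ with $\gamma\in C^1(\mathbb R)$ (Hart–Kunen [4]; see [9, Theorem 1.3(2)]).
* **(F3)** Every injective real function on a set of at most $\aleph_1$ reals is a countable union of strictly monotone functions. This is the open colouring axiom of [1], applied to the colouring of pairs of points of the graph by the sign of their slope.

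## 2. Proof of Theorem A

Let $P=\prod_{n<\omega}V_{n+1}$, where $V_{n+1}$ is the finite set of all sets of rank at most $n$. For distinct $x,y\in P$, let $\Delta(x,y)$ be their first point of difference. Call $\pi:P\to P$ *delayed* if $\pi(x)(n)$ depends only on $x{\restriction}n$. For such a map,
$$\Delta(\pi x,\pi y)>\Delta(x,y)\quad\text{whenever }\pi x\neq\pi y.$$

The following lemma is a variant of the coding in [8] and [9, §2].

**Lemma 1.** *There are a countable set $\Pi$ of delayed maps and distinct points $x_\alpha\in P$, for $\alpha<\omega_1$, such that whenever $\xi<\alpha$ we have $x_\xi=\pi(x_\alpha)$ for some $\pi\in\Pi$.*

*Proof.* For $i<\omega$ and a nonempty finite initial segment $s$ of a point of $P$, define $\pi_{i,s}(x)$ as follows. It begins with $s$. For $n\ge|s|$, its $n$th value is the $i$th term of $x(n-1)$ if $x(n-1)$ is a sequence of length greater than $i$, and is $\emptyset$ otherwise. Let $\Pi$ consist of these delayed maps.

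Let $P_0=\{x\in P:n-\operatorname{rank}x(n)\to\infty\}$, which is nonempty. Given $y_i\in P_0$ for $i<\omega$, put
$$t_k(n)=\langle y_0(n+1),\dots,y_k(n+1)\rangle .$$
Its rank is at most $3+\max(k,\max_{i\le k}\operatorname{rank}y_i(n+1))$. So there are $n_0<n_1<\cdots$ such that $\operatorname{rank}t_k(n)\le n-k$ for all $n\ge n_k$.

Put $x(n)=\emptyset$ for $n<n_0$, and $x(n)=t_k(n)$ for $n_k\le n<n_{k+1}$. Then $x\in P_0$, and $y_i=\pi_{i,s}(x)$ for $s=y_i{\restriction}(n_i+1)$. Also $x\neq y_i$: otherwise $x(n+1)$ would be a term of $x(n)$ for all $n\ge n_i$, giving an infinite descent of ranks.

We can therefore choose the $x_\alpha\in P_0$ by recursion. ∎

Fix an injection $c:V_\omega\to\omega$ and a nondecreasing sequence of positive integers $w_n$ with $c(v)<w_n$ for $v\in V_{n+1}$. Put $r_0=1$ and choose $r_m>0$ so that
$$w_mr_m\le r_{m-1}/4,\qquad \mu(w_mr_m)\le r_{m-1}/m\qquad(m\ge1).\tag{1}$$
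Then $\sum_{l>m}w_lr_l\le r_m/3$. For $k\in\{0,1\}$, define
$$j_k(x)=\sum_n c(x(n))\,r_{2n+k}.$$
If $x\ne y$ and $m=2\Delta(x,y)+k$, then
$$r_m/2\le|j_k(x)-j_k(y)|\le w_mr_m.\tag{2}$$
Writing $1_S$ for the indicator function of $S$, put
$$D_S=\{a\,j_{1_S(\alpha)}(x_\alpha)+b:\ \alpha<\omega_1,\ a,b\in\mathbb Q,\ a\ne0\}.$$
These sets are affine-invariant and ℵ₁-dense.

**Part 1.** For $\delta\in S\setminus T$, choose $q_\delta\in\mathbb Q$ with $d_\delta=j_1(x_\delta)+q_\delta\in I$. Write
$$h(d_\delta)=a_\delta\,j_{k_\delta}(x_{\beta(\delta)})+b_\delta,\qquad k_\delta=1_T(\beta(\delta)),$$
as in the definition of $D_T$. On some stationary $S'\subseteq S\setminus T$, the parameters $q_\delta,a_\delta,b_\delta,k_\delta$ have constant values $q,a,b,k$.

The points $d_\delta$ for $\delta\in S'$ are distinct, so $\beta$ is countable-to-one on $S'$. By Fodor's lemma, $\{\delta\in S':\beta(\delta)<\delta\}$ is nonstationary. After shrinking $S'$ to an uncountable set, one of the following holds throughout $S'$:

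* $\beta(\delta)=\delta$, in which case $k=0$;
* $\beta(\delta)>\delta$ and $x_\delta=\pi(x_{\beta(\delta)})$ for one fixed $\pi\in\Pi$.

In either case, for distinct $\gamma,\delta\in S'$ we have $\beta(\gamma)\ne\beta(\delta)$ and
$$m:=2\Delta(x_{\beta(\gamma)},x_{\beta(\delta)})+k\ <\ m':=2\Delta(x_\gamma,x_\delta)+1.$$
By (1) and (2),
$$\frac{|h(d_\gamma)-h(d_\delta)|}{\mu(|d_\gamma-d_\delta|)}\ \ge\ \frac{|a|\,r_{m'-1}/2}{\mu(w_{m'}r_{m'})}\ \ge\ \frac{|a|\,m'}2 .$$
By (2), $m'\to\infty$ as $d_\gamma\to d_\delta$. All but countably many points of $\{d_\delta:\delta\in S'\}$ are accumulation points of this set, so part 1 follows.

**Part 2.** Consider the open sets
$$U_n=\{x:\exists y\ (0<|y-x|<1/n,\ f[x,y]>n)\},$$
$$U'_n=\{x:\exists y\ (0<|y-x|<1/n,\ f[x,y]<1/n)\}.$$
They are dense, by part 1 applied to $f$ and to $f^{-1}$ respectively. Every point of $\bigcap_n(U_n\cap U_n')$ is as required.

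**Part 3.** Take a club $C$ disjoint from $S\setminus T$. Put $\beta(\alpha)=\sup(C\cap\alpha)$ for $\alpha\in S\setminus T$, and $\beta(\alpha)=\alpha$ otherwise. Then $\beta$ is countable-to-one, and $\beta(\alpha)<\alpha$ for nonzero $\alpha\in S\setminus T$.

For each $d\in D_S$, fix a representation $d=a\,j_{k'}(x_\alpha)+b$ with $k'=1_S(\alpha)$. Put $h(d)=j_k(x_{\beta(\alpha)})$, where $k=1_T(\beta(\alpha))$. This defines a countable-to-one map into $D_T$.

Ignore the countably many points with $\alpha=0$. Partition the rest into countably many pieces according to $a,b,k,k'$, whether $\beta(\alpha)<\alpha$, and, if so, a chosen $\pi\in\Pi$ with $x_{\beta(\alpha)}=\pi(x_\alpha)$.

On a piece with $\beta(\alpha)=\alpha$ and $k=k'$, the map $h$ is affine. On any other piece, either $\beta(\alpha)=\alpha$ and $k'<k$, or $x_{\beta(\alpha)}=\pi(x_\alpha)$. Take points $d,\tilde d$ of such a piece, with indices $\alpha,\tilde\alpha$ and distinct images. Then
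$$m:=2\Delta(x_{\beta(\alpha)},x_{\beta(\tilde\alpha)})+k\ >\ m':=2\Delta(x_\alpha,x_{\tilde\alpha})+k',$$
so $|h(d)-h(\tilde d)|\le w_mr_m\le r_{m'}/4\le|d-\tilde d|/|a|$. Thus $h$ is σ-Lipschitz. ∎

**Remark.** The preprint [11, Theorem 1.2] states that under PFA any ℵ₁-dense subset of $2^\omega$, or of $\omega^\omega$, injects into any other by a 1-Lipschitz map. The argument above contradicts that statement.

Split $\omega$ into consecutive blocks, the $m$th of length $w_m$. Redefine $j_k(x)$ as the sequence with a $1$ at place $c(x(n))$ of block $2n+k$ for every $n$, and $0$ elsewhere. Let $A$ and $B$ consist of the finite modifications of the points $j_1(x_\alpha)$ and $j_0(x_\alpha)$ respectively. Given an injection $h:A\to B$, write $h(j_1(x_\delta))$ as $j_0(x_{\beta(\delta)})$ with one initial segment replaced by another of the same length. Make both segments constant on a stationary set and argue as in part 1. This gives two points that first differ in block $m'$ and whose images first differ in a block $m<m'$. So $h$ is not 1-Lipschitz.

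## 3. A ccc poset for prescribing values and derivatives

Let $C^1_c$ be the space of compactly supported $C^1$ functions on $\mathbb R$. It is separable under the norm $\|u\|_{C^1}=\|u\|_\infty+\|u'\|_\infty$. Fix a modulus $\mu$ and define
$$\nu(u)=\sup_{x\ne y}\big(u'(x)-u[x,y]\big),\qquad u^*(x)=\sup_{y\ne x}|u[x,y]|,$$
$$\rho(u)=\inf\{\lambda>0:H_\mu(\{u^*>\lambda\})\le\lambda\}.$$
For $u\in C_c^1$, letting $y\to\infty$ shows that $u'\le\nu(u)$ everywhere. In particular $\nu(u)\geq 0$. The one-sided functional $\nu$ is modelled on the averaging property of Katznelson and Stromberg [6], which Kunen also uses.

We treat two settings together. Each specifies an interval $J$ of slopes and a functional $N_F$ on $C_c^1$ for every finite $F\subseteq\mathbb R$.

* **Setting I:** $J=(0,\infty)$ and $N_F(u)=\|u\|_\infty+\nu(u)$.
* **Setting II:** $J=(0,1)$ and $N_F(u)=\|u\|_\infty+\rho(u)+\max_{x\in F}u^*(x)$, with $\max\emptyset=0$.

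In both settings, $N_F$ is subadditive, is nondecreasing in $F$, and satisfies
$$\|u\|_\infty\le N_F(u)\le2\|u\|_{C^1}.\tag{3}$$
For Setting II, this follows from $(u+v)^*\le u^*+v^*$ and $u^*\le\|u'\|_\infty$.

A *jet* is a triple $(x,y,s)\in\mathbb R^2\times\overline J$. A function $\varphi$ *realizes* it if $\varphi(x)=y$ and $\varphi'(x)=s$. A set of jets is *coherent* if it has the form $\{(x,g(x),s(x)):x\in B\}$, where

* $g[x,x']\in J$ for all distinct $x,x'\in B$, and
* $g[x,x']\to s(x)$ as $x'\to x$ in $B$, for every non-isolated $x\in B$.

Fix a countable union $Z$ of coherent sets, and an affine function $\ell$ with slope in $J$. A *condition* of $\mathbb P$ is a triple $p=(\sigma_p,\varphi_p,\varepsilon_p)$ such that:

* $\sigma_p\subseteq Z$ is finite, $\varphi_p-\ell\in C_c^1$, and $\varepsilon_p>0$;
* $\varphi_p$ realizes every jet in $\sigma_p$;
* $\varphi_p'(x)\in J$ for all $x$ outside the set $F_p$ of first coordinates of members of $\sigma_p$.

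Put $q\le p$ if
$$\sigma_q\supseteq\sigma_p\quad\text{and}\quad N_{F_p}(\varphi_q-\varphi_p)+\varepsilon_q\le\varepsilon_p.$$
Subadditivity and monotonicity in $F$ make this relation transitive. Decreasing $\varepsilon_p$ always gives an extension. Conditions carrying a smooth approximation and a tolerance also appear in [10].

**Lemma 2 (patching).** *Let $s_0\in\overline J$, $\delta>0$ and $K=J\cap(s_0-\delta,s_0+\delta)$. Suppose $\chi\in C^1(\mathbb R)$ and $\chi'([a,b])\subseteq\overline K$, where $0<b-a\le1$. Let $(x_i,y_i,s_i)$, for $1\le i\le k$, be jets with $a<x_1<\dots<x_k<b$ and $s_i\in\overline K$. Suppose that the chords joining consecutive points of*
$$(a,\chi(a)),\ (x_1,y_1),\ \dots,\ (x_k,y_k),\ (b,\chi(b))$$
*have slopes in $K$. Then some $\psi\in C^1(\mathbb R)$ realizes these jets, agrees with $\chi$ off $(a,b)$, has $\psi'\in K$ on $(a,b)\setminus\{x_1,\dots,x_k\}$, and satisfies $\|\psi-\chi\|_{C^1}\le4\delta$.*

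*Proof.* Between consecutive nodes, let $\psi'$ be a constant $v$, except on two end intervals of length $\eta$, where it passes linearly to the prescribed endpoint values. Choose $v$ to give the required integral. As $\eta\to0$, $v$ tends to the chord slope, so $v\in K$ for small $\eta$. Then $\psi'\in K$ strictly between the nodes. Finally, $|\psi'-\chi'|\le2\delta$, and hence $|\psi-\chi|\le2\delta$. ∎

**Lemma 3.** *$\mathbb P$ is ccc.*

*Proof.* Consider an uncountable set of conditions. After thinning, all have $\varepsilon_p>\varepsilon$ for a fixed $\varepsilon>0$, and all have the same number $k$ of jets. List the jets by first coordinate. We may assume that, for each $i$, the $i$th jets all belong to one coherent set.

By separability of $C_c^1\times\mathbb R^{3k}$, the family has a member $p$ that is approximated arbitrarily well by other members $q$, both in $\|\varphi_q-\varphi_p\|_{C^1}$ and in the list of jets. Write $z_i=(x_i,y_i,s_i)$ for the jets of $p$, and $\tilde z_i=(\tilde x_i,\tilde y_i,\tilde s_i)$ for those of $q$.

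Put $\delta=\varepsilon/20$ and $K_i=J\cap(s_i-\delta,s_i+\delta)$. Choose disjoint intervals $[a_i,b_i]$ of length at most $1$, with $a_i<x_i<b_i$, on which $|\varphi_p'-s_i|<\delta$. By the mean value theorem, $\varphi_p[a_i,x_i]$ and $\varphi_p[x_i,b_i]$ lie in $K_i$.

For $q$ close enough to $p$, we have $\|\varphi_q-\varphi_p\|_{C^1}\le\delta$, and for every $i$:

* $a_i<\tilde x_i<b_i$ and $\tilde s_i\in\overline{K_i}$;
* the chords from $(\tilde x_i,\tilde y_i)$ to $(a_i,\varphi_p(a_i))$ and to $(b_i,\varphi_p(b_i))$ have slopes in $K_i$;
* by coherence, either $\tilde z_i=z_i$, or $\tilde x_i\ne x_i$ and $(\tilde y_i-y_i)/(\tilde x_i-x_i)\in K_i$.

Apply Lemma 2 to $\varphi_p$ on each $[a_i,b_i]$. The resulting $\psi$ realizes $\sigma_p\cup\sigma_q$ and has $\psi'\in J$ off $F_p\cup F_q$. Since the intervals are disjoint, $\|\psi-\varphi_p\|_{C^1}\le4\delta$, and so $\|\psi-\varphi_q\|_{C^1}\le5\delta$. By (3), the condition $(\sigma_p\cup\sigma_q,\psi,\varepsilon/2)$ extends both $p$ and $q$. ∎

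To add jets, we need to change a derivative substantially while keeping $N_F$ small.

**Lemma 4.** *For every $\eta>0$ there is $\theta\in C^1_c$, supported in $[-1,1]$, such that*
$$\theta(0)=0,\qquad\theta'(0)=-1,\qquad-1\le\theta'\le2\eta,\qquad\nu(\theta)\le4\eta.$$

*Proof.* Put $L(t)=\max(0,\log(1/|t|))$ and $b(t)=\min(1,\eta L(t))$, with $b(0)=1$. Put $\kappa(t)=6|t|\max(0,1-|t|)$ and $m=\int_0^1b\le\eta$. Define
$$\theta(x)=\int_0^x(m\kappa-b).$$
Since $\int_0^1\kappa=1$ and $0\le m\kappa\le2\eta$, only the bound on $\nu$ needs checking. It suffices to show that the mean of $b(t)-b(x)$, over $t$ between $x$ and $y$, is at most $2\eta$.

This is clear for $x=0$, so by symmetry assume $x>0$. We have $b(t)-b(x)\le\eta L(t/x)$. The mean of $L$ between $1$ and $y/x$ is $0$ if $y>x$. It is at most $\int_0^1L=1$ if $0\le y<x$, because $L$ decreases on $(0,1]$. It is at most $\int_{\mathbb R}L=2$ if $y<0$, because the interval then has length greater than $1$. ∎

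**Lemma 5 (adding a jet).** *Let $s_0$ be a finite endpoint of $J$, let $p\in\mathbb P$, and let $a\notin F_p$. Every $z\in Z$ sufficiently close to $(a,\varphi_p(a),s_0)$ belongs to $\sigma_q$ for some $q\le p$.*

*Proof.* Put $\delta=\varepsilon_p/20$, $K=J\cap(s_0-\delta,s_0+\delta)$ and $v=\varphi_p'(a)\in J$. Choose $t\in K$ strictly between $s_0$ and $v$, and put $\lambda=v-t$. Choose $\eta>0$ with $4|\lambda|\eta<\delta$ and $v+2\lambda\eta\in J$. With $\theta$ from Lemma 4, put
$$u_r(x)=\lambda r\,\theta\big((x-a)/r\big).$$
The values of $v+u_r'$ lie in the closed segment from $t$ to $v+2\lambda\eta$, a compact subset of $J$. So for small $r$, the interval $[a-r,a+r]$ misses $F_p$, and $\varphi_p'+u_r'\in J$ on it.

We claim that $N_{F_p}(u_r)\le2\delta$ for small $r$. In both settings $\|u_r\|_\infty=O(r)$. In Setting I we have $\lambda>0$, so $\nu(u_r)=\lambda\nu(\theta)<\delta$. In Setting II,
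$$u_r^*(x)\le\|u_r\|_\infty/\sqrt r=O(\sqrt r)\quad\text{whenever }|x-a|\ge r+\sqrt r.$$
Hence $\rho(u_r)$ and $\max_{F_p}u_r^*$ tend to $0$. This proves the claim.

Fix such an $r$ and put $\chi=\varphi_p+u_r$. Then $\chi(a)=\varphi_p(a)$ and $\chi'(a)=t\in K$. Choose a closed neighbourhood of $a$ inside $(a-r,a+r)$, an interval of length at most $1$, on which $\chi'\in K$. Lemma 2 applies on this interval to any jet $z$ close enough to $(a,\varphi_p(a),s_0)$. It gives $\psi$ realizing $z$ with
$$N_{F_p}(\psi-\varphi_p)\le2\delta+8\delta=\varepsilon_p/2.$$
Take $q=(\sigma_p\cup\{z\},\psi,\varepsilon_p/2)$. ∎

## 4. The limit function

Let $G\subseteq\mathbb P$ be a filter meeting each dense set $\{p:\varepsilon_p<1/n\}$, and put $\sigma_G=\bigcup_{p\in G}\sigma_p$. Every $p\in G$ begins a sequence
$$p=q_0\ge q_1\ge\cdots\quad\text{in }G,\qquad \varepsilon_{q_n}\le2^{-n}\varepsilon_p.\tag{4}$$
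Any $p,q\in G$ satisfy $\|\varphi_p-\varphi_q\|_\infty\le\varepsilon_p+\varepsilon_q$. Hence, along all such sequences, $\varphi_{q_n}$ converges uniformly to the same continuous function $\varphi_G$. We have $\|\varphi_G-\varphi_p\|_\infty\le\varepsilon_p$ for $p\in G$, and $\varphi_G(x)=y$ for $(x,y,s)\in\sigma_G$.

**Lemma 6.** *In Setting I, $\varphi_G$ is everywhere differentiable and realizes every jet in $\sigma_G$. Moreover, $0\le\varphi_G'\le\varphi_p'+\varepsilon_p$ for every $p\in G$.*

*Proof.* Take a sequence (4) and abbreviate $\varphi_n=\varphi_{q_n}$ and $\varepsilon_n=\varepsilon_{q_n}$. For $m\ge n$ we have $\nu(\varphi_m-\varphi_n)\le\varepsilon_n$, so
$$0\le\varphi_m'\le\varphi_n'+\varepsilon_n.$$
It follows that $g(x)=\lim_n\varphi_n'(x)$ exists for every $x$, and $0\le g\le\varphi_p'+\varepsilon_p$.

For $y\ne x$, the definition of $\nu$ and the mean value theorem give
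$$\varphi_m'(x)-\varphi_n'(x)-\varepsilon_n\le\varphi_m[x,y]-\varphi_n[x,y]\le\varepsilon_n .$$
Let $m\to\infty$ and then $y\to x$ to obtain
$$g(x)-\varepsilon_n\le\liminf_{y\to x}\varphi_G[x,y]\le\limsup_{y\to x}\varphi_G[x,y]\le\varphi_n'(x)+\varepsilon_n .$$
Letting $n\to\infty$ gives $\varphi_G'(x)=g(x)$. If $(x,y,s)\in\sigma_p$, then $\varphi_n'(x)=s$ for all $n$, so $g(x)=s$. ∎

In Setting II, put
$$B_{p,n}=\{t\in[-n,n]:\varphi_p'(t)\le3\varepsilon_p\text{ or }\varphi_p'(t)\ge1-3\varepsilon_p\},$$
$$O_n=\{p:\varepsilon_p<2^{-n}\text{ and }H_\mu(B_{p,n})<2^{-n}\}.$$
Each $O_n$ is dense. Indeed, as $\varepsilon_p\downarrow0$ with $\varphi_p$ fixed, the compact sets $B_{p,n}$ decrease to a subset of the finite set $F_p$. They therefore eventually lie in any given neighbourhood of $F_p$.

**Lemma 7.** *In Setting II, $\varphi_G$ realizes every jet in $\sigma_G$, and for $p\in G$,*
$$H_\mu\big(\{(\varphi_G-\varphi_p)^*>2\varepsilon_p\}\big)\le2\varepsilon_p.\tag{5}$$
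*If $G$ meets every $O_n$, then $\varphi_G'$ exists and lies in $(0,1)$ outside a μ-null set.*

*Proof.* Take a sequence (4), with the same abbreviations as before. If $(x,y,s)\in\sigma_p$, then $(\varphi_m-\varphi_n)^*(x)\le\varepsilon_n$ for $m\ge n$, and hence $(\varphi_G-\varphi_n)^*(x)\le\varepsilon_n$. Since $\varphi_n'(x)=s$ for all $n$, we get $\varphi_G'(x)=s$.

Put $u_n=\varphi_{n+1}-\varphi_n$. Since $\rho(u_n)<\varepsilon_n$, we have $H_\mu(\{u_n^*>\varepsilon_n\})\le\varepsilon_n$. Also $(\varphi_G-\varphi_p)^*\le\sum_nu_n^*$ and $\sum_n\varepsilon_n\le2\varepsilon_p$. Countable subadditivity of $H_\mu$ gives (5).

Now choose $p_n\in G\cap O_n$. Let $W_n$ be the union of $B_{p_n,n}$ and the set in (5) for $p_n$. Then $H_\mu(W_n)\le3\cdot2^{-n}$, so the points lying in infinitely many $W_n$ form a μ-null set.

For any other $t$ and all large $n$, both the lower and the upper derivative of $\varphi_G$ at $t$ are within $2\varepsilon_{p_n}$ of
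$$\varphi_{p_n}'(t)\in(3\varepsilon_{p_n},\,1-3\varepsilon_{p_n}).$$
They therefore coincide and lie in $(0,1)$. ∎

## 5. The PFA theorems

Below, $I$ ranges over intervals with rational endpoints. By (F1), fix a strictly increasing flat map $g_I$ from a subset of $D\cap I$ onto $E$.

### Proof of Theorem B

**(b) implies (a).** Given $I$, $\varepsilon$ and $n$, choose an affine $\ell$ with $0<\ell'<\varepsilon/2$ and $\ell([-n,n])\subseteq I$. Apply (b) with a sufficiently small tolerance. The restriction of $f$ to $A\cap[-n,n]$ is a strictly increasing $\varepsilon$-Lipschitz map into $E\cap I$. It is flat if $f'=0$ on $D^*$.

**(a) implies (b).** Work in Setting I. First put into $Z$ the coherent sets
$$\{(d,g_I(d),0):d\in\operatorname{dom}g_I\}.$$

Next, for each $I$ and $n\ge1$, cover $A$ by countably many subsets $B$ with strictly increasing $1/n$-Lipschitz maps $h:B\to E\cap I$. By (F2), after subdividing we may assume that for some $\gamma\in C^1(\mathbb R)$, either $h=\gamma{\restriction}B$ or $\gamma\circ h$ is the identity on $B$.

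In both cases $h$ has a relative derivative $s(d)\in[0,1/n]$ at each non-isolated $d\in B$. In the second case, this holds because
$$\frac1{h[d,d']}=\gamma[h(d),h(d')]\longrightarrow\gamma'(h(d))\ge n.$$
Put $s(d)=0$ at isolated points, and add the coherent set $\{(d,h(d),s(d)):d\in B\}$ to $Z$. In the flat version, use the given flat maps instead, with $s=0$.

Every jet in $Z$ has its first two coordinates in $D\times E$, and has $s=0$ unless its first coordinate is in $A$. Moreover:

* for $e\in E$ and $a\in\mathbb R$, there are jets in $Z$ with second coordinate $e$ arbitrarily close to $(a,e,0)$;
* for $d\in A$ and $y\in\mathbb R$, there are jets in $Z$ with first coordinate $d$ arbitrarily close to $(d,y,0)$.

Every $\varphi_p$ belongs to $\mathcal F$. The following sets are therefore dense.

* For $e\in E$, the conditions containing a jet with second coordinate $e$. If $a=\varphi_p^{-1}(e)$ lies in $F_p$, then $p$ already contains one. Otherwise apply Lemma 5 at $a$.
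* For $d\in A$, the conditions with $d\in F_p$. Apply Lemma 5 at $d$.
* For rationals $a<b$, the conditions with $2\varepsilon_p<\varphi_p(b)-\varphi_p(a)$. Decrease $\varepsilon_p$.

By Lemma 3 and $\mathrm{MA}(\aleph_1)$, some filter $G$ containing $(\emptyset,\ell,\varepsilon)$ meets these sets and all the sets $\{p:\varepsilon_p<1/n\}$. Put $f=\varphi_G$ and $D^*=\bigcup_{p\in G}F_p$.

The third family of dense sets makes $f$ strictly increasing. Since $|f-\ell|\le\varepsilon$, we have $f\in\mathcal F$. The first two families give $A\subseteq D^*\subseteq D$ and $f(D^*)=E$, so $D^*$ is ℵ₁-dense. Lemma 6 gives all the assertions about $f'$. ∎

### Proof of Corollary C

Statement 1 implies statements 2 and 3, and statement 3 implies statement 4. If statement 2 holds, then $D$ is the union of the sets
$$\{d\in D:|f[d,y]|\le n\text{ whenever }0<|y-d|<1/n\}.$$
Cutting the $n$th set into countably many pieces of diameter less than $1/n$ gives statement 4.

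Suppose $h$ witnesses statement 4. Split $D$ into countably many bounded sets on which $h$ is injective and Lipschitz. By (F3), we may assume that $h$ is strictly monotone on each piece.

Given $I$, $\varepsilon$ and a piece, choose a rational $b\in I$ and a sufficiently small nonzero rational $a$ of the appropriate sign. Then $ah+b$ is a strictly increasing $\varepsilon$-Lipschitz map of that piece into $E\cap I$. So $D$ is compressible into $E$, and Theorem B gives statement 1.

The last assertion follows from parts 1 and 3 of Theorem A. ∎

### Proof of Theorem D

We parametrize the graph of $f$ by $t=x+y$, so that slopes $0$ and $\infty$ become $0$ and $1$. Work in Setting II with $\ell(t)=t/2$.

By (F1), also fix strictly increasing flat maps $h_I$ from subsets of $E\cap I$ onto $D$. Let $Z$ be the union of the sets
$$\{(d+g_I(d),\,g_I(d),\,0):d\in\operatorname{dom}g_I\},\qquad\{(h_I(e)+e,\,e,\,1):e\in\operatorname{dom}h_I\}.$$
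Their chord slopes are $g_I[d,d']/(1+g_I[d,d'])$ and $1/(1+h_I[e,e'])$ respectively, so they are coherent. Every jet in $Z$ has the form $(d+e,e,s)$ with $d\in D$, $e\in E$ and $s\in\{0,1\}$. Say that this jet *uses* $d$ and $e$.

For every condition $p$, both $\varphi_p$ and $\mathrm{id}-\varphi_p$ belong to $\mathcal F$.

* Given $e\in E$, let $a=\varphi_p^{-1}(e)$. Either $a\in F_p$, and $p$ already uses $e$, or Lemma 5 adds a jet using $e$. For the latter, take $s_0=0$ and $g_I$ with $I$ a small interval around $a-e$.
* Given $d\in D$, let $a$ satisfy $a-\varphi_p(a)=d$. Either $a\in F_p$, and $p$ already uses $d$, or Lemma 5 adds a jet using $d$. For the latter, take $s_0=1$ and $h_I$ with $I$ a small interval around $\varphi_p(a)$.

By $\mathrm{MA}(\aleph_1)$, there is a filter $G$ that contains $(\emptyset,\ell,1/8)$, meets every $O_n$, and uses every $d\in D$ and every $e\in E$.

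Put $Y=\varphi_G$ and $X=\mathrm{id}-Y$. Both are nondecreasing and their sum is the identity, so both are 1-Lipschitz. Both are within $1/8$ of $t/2$. By Lemma 7, both have positive derivative outside a μ-null set $W'$. Since $\mu(t)\ge t$, the set $W'$ is Lebesgue null. Hence $X,Y\in\mathcal F$.

Let $f=Y\circ X^{-1}$. A jet $(d+e,e,s)\in\sigma_G$ gives $f(d)=e$, so $f(D)=E$. Moreover,
$$f[X(t),X(t')]=\frac{Y[t,t']}{1-Y[t,t']}.$$
Assertions 1 and 2 follow from Lemma 7 with $W=X(W')$, because 1-Lipschitz maps preserve μ-null sets and $f(W)=Y(W')$.

A function maps any Lebesgue null set of its points of finite differentiability to a null set. By assertion 2, both $f$ and $f^{-1}$ therefore preserve null sets. By the Banach–Zarecki theorem, they are locally absolutely continuous.

Finally, (5) for the initial condition gives $1/4\le Y'\le3/4$ outside a set of finite measure. Thus $1/3\le f'\le3$ outside a Borel set $B$ such that $B$ and $f(B)$ have finite measure. Each of $f'$ and $(f^{-1})'$ is then the sum of a bounded function and an integrable function. This gives absolute continuity on all of $\mathbb R$. ∎

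## 6. Proof of Theorem E

**Suppose the series diverges.** By the Denjoy–Carleman theorem [5, Theorem 1.3.8], a $C^M$ function that vanishes to infinite order at a point is identically zero. By Rolle's theorem, the level sets of a nonconstant $C^M$ function therefore have no accumulation points, and so are countable.

Suppose the functions $f_i\in C^M$ and their reflections cover $E\times E$, with $E$ uncountable. Choose $x\in E$ that is not the value of any constant $f_i$. Then $E$ is contained in the countable set $\bigcup_i\big(\{f_i(x)\}\cup f_i^{-1}\{x\}\big)$, a contradiction.

**Suppose the series converges.** Let $\mathcal B\subseteq C^M$ be the Banach space of smooth functions with
$$\|g\|=\sup_k\|g^{(k)}\|_\infty/M_k<\infty.$$
By [5, Theorem 1.3.5], for every positive nonincreasing summable sequence $(a_i)$ there is a smooth $u$ supported in $[0,\sum a_i]$ with $\int u=1$ and $|u^{(k)}|\le2^k/(a_0\cdots a_k)$.

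Take $a_0=\eta$ and $a_i=\min(\eta,2M_{i-1}/M_i)$ for $i\ge1$. Then $u\in\mathcal B$, and its support shrinks to a point as $\eta\to0$. Convolving with indicator functions shows that $\mathcal B$ contains a function equal to $1$ on any given compact interval and to $0$ outside any given neighbourhood of it.

Use $P,\Pi,x_\alpha,c,w_n$ from Section 2, but choose the numbers $r_n$ afresh. Put $r_0=1$ and $\chi_\emptyset=1$. Given $r_0,\dots,r_{n-1}$, define for each $s\in\prod_{i<n}V_{i+1}$
$$j(s)=\sum_{i<n}c(s(i))r_i,\qquad I_s=[\,j(s),\,j(s)+r_{n-1}/2\,].$$
The first inequality in (6) below, at earlier stages, gives $|j(s)-j(s')|\ge2r_{n-1}/3$ for distinct $s,s'$ of length $n$. So these intervals are disjoint. Choose $\chi_s\in\mathcal B$ equal to $1$ on $I_s$ and to $0$ on the other intervals of this level. Then choose $r_n>0$ with
$$w_nr_n\le r_{n-1}/4,\qquad w_nr_n\sum_{|s|=n}\|\chi_s\|\le2^{-n}.\tag{6}$$

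The map $j(x)=\sum_nc(x(n))r_n$ is injective on $P$, and $j(x)\in I_{x\restriction n}$ for all $n\ge1$. For $\pi\in\Pi$ and $|s|=n$, let $\pi_s$ be the common value of $\pi(x)(n)$ over all $x$ extending $s$. By (6), the series
$$f_\pi=\sum_nr_n\sum_{|s|=n}c(\pi_s)\chi_s$$
converges in $\mathcal B$. It satisfies $f_\pi(j(x))=j(\pi x)$ for all $x\in P$.

Put $E=\{j(x_\alpha):\alpha<\omega_1\}$. By Lemma 1, the identity, the functions $f_\pi$ and their reflections cover $E\times E$. ∎

## References

1. U. Abraham, M. Rubin and S. Shelah, *On the consistency of some partition theorems for continuous colorings, and the structure of ℵ₁-dense real order types*, Ann. Pure Appl. Logic 29 (1985), 123–206.
2. J. E. Baumgartner, *All ℵ₁-dense sets of reals can be isomorphic*, Fund. Math. 79 (1973), 101–106.
3. J. E. Baumgartner, *Applications of the proper forcing axiom*, in Handbook of Set-Theoretic Topology, North-Holland, 1984.
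4. J. E. Hart and K. Kunen, *Arcs in the plane*, Topology Appl. 158 (2011); arXiv:0906.2753.
5. L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.
6. Y. Katznelson and K. Stromberg, *Everywhere differentiable, nowhere monotone, functions*, Amer. Math. Monthly 81 (1974), 349–354.
7. M. Kojman and S. Shelah, *Almost isometric embeddings of metric spaces*, arXiv:math/0406530.
8. W. Kubiś and B. Vejnar, *Covering an uncountable square by countably many continuous functions*, Proc. Amer. Math. Soc. 140 (2012); arXiv:0710.1402.
9. K. Kunen, *Forcing and differentiable functions*, Order 29 (2012); arXiv:0912.3733. Theorem numbers follow the arXiv version.
10. K. Kunen, *Homeomorphisms with small twist*, arXiv:1202.5813.
11. C. B. Switzer, *Variants of Baumgartner's axiom for Lipschitz functions on Baire and Cantor space*, arXiv:2510.07917.
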